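# Derived Algebraic Geometry in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic algebraic geometry rests on three axioms about a ring $R$ which is a set. For derived algebraic geometry, $R$ has to be an animated ring, a structure with infinitely many coherence conditions. We show that these conditions need not be postulated.

We give three axioms in plain homotopy type theory about a type $R$ which satisfies the ring laws only up to homotopy. In $\infty$-toposes with convergent Postnikov towers, their models are exactly the local animated rings satisfying Zariski-local choice and duality for all finitely presented animated algebras. The derived Zariski topos is such a ringed topos when the base is $\mathbb Z$ or a field, and it satisfies the axioms over any base. The main ingredient is a rigidity theorem for the affine line, which rests on Bökstedt periodicity. We also extend the computation of line bundles on $\mathbb P^n$ to the derived theory.

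## A brief introduction to synthetic derived algebraic geometry

Synthetic algebraic geometry grew out of work of Kock and of Blechschmidt [Ble17]. In the form given by Cherubini, Coquand and Hutzler [CCH24], it is homotopy type theory with a local ring $R$, a local choice principle, and the duality axiom $A=R^{\operatorname{Spec}A}$ for finitely presented $R$-algebras $A$. Schemes are then types and their morphisms are arbitrary functions. Cherubini, Coquand, Ritter and Wärn [CCRW24] showed that the higher types are useful even for classical questions: the type of line bundles on $\mathbb P^n$ is $\mathbb Z\times K(R^\times,1)$.

In this theory $R$ is a set. An equation $f(x)=0$ is therefore a proposition, and imposing it twice is the same as imposing it once. Derived algebraic geometry remembers the difference, which is what gives correct intersection multiplicities and base change without flatness. Identity types are made for recording such information, so one would like to drop the assumption that $R$ is a set.

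The difficulty is to state the axioms. The ring should now be an animated (simplicial commutative) ring, and $\operatorname{Spec}A$ should be a type of homomorphisms of animated rings. Both notions involve infinite towers of coherences. This is the well-known coherence problem of homotopy type theory, and it is usually approached by extending the type theory [AFS21, GWB24].

We will see that duality itself supplies the coherences. Functions $R^n\to R^m$ compose coherently for free. If these functions are polynomials, their composition already determines an animated ring.

A *wild ring* is a type $R$ with operations $0,1,+,-,\cdot$ and one family of identifications for each axiom of commutative rings. No relation between these identifications is required. For any type $X$, the set $\pi_0(R^X)$ is then a commutative ring and each $\pi_k(R^X)$ is a module over it. We write $\mathrm{pt}$ for the base point of $\Omega^kR$, which is $0$ if $k=0$. For $f:X\to\Omega^kR$ we put
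$$Z(f)=\sum_{x:X}f(x)=\mathrm{pt}.$$
The *affine types* are obtained from the unit type in finitely many steps, each of which replaces $X$ by $X\times R$, or by $Z(f)$ for some $k\ge0$ and $f:X\to\Omega^kR$. This is an ordinary definition by recursion on the number of steps.

Our system consists of a wild ring $R$ with the following three axioms.

**Axiom 1 (Locality).** The ring $\pi_0R$ is local.

**Axiom 2 (Duality).** For every affine type $X$:

- **(a)** For every $k\geq0$, evaluation of polynomials $\pi_k(R^X)[t]\to\pi_k(R^{X\times R})$ is bijective.
- **(b)** For every $f:X\to R$, the restriction $r:R^X\to R^{Z(f)}$ is surjective, and
$$R^X\times R^X\to\sum_{b,c:R^X}r(b)=r(c),\qquad (a,g)\mapsto(a+f\cdot g,\ a+0\cdot g)$$
is an equivalence. The required identification is induced by $f(x)=0$.

Moreover:

- **(c)** For every $k\ge1$ and $x:\Omega^kR$, the diagonal $R\to R^{\|x=\mathrm{pt}\|}$ is an equivalence.

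**Axiom 3 (Zariski-local choice).** Let $X$ be affine and let $B:X\to\mathcal U$ be a family of inhabited types. Then there merely exist $f_1,\dots,f_n:X\to R$ generating the unit ideal of $\pi_0(R^X)$, and sections of $B$ over the subtypes where $f_i$ is invertible.

Clause (a) says that functions are polynomials. Clause (b) says that the functions on $Z(f)$ are the homotopy quotient of $R^X$ by $f$. For $X=1$ and $f=0$ it gives $R^{\Omega R}=R\oplus R[1]$, so $R$ is not a set. Clause (c) says that functions cannot distinguish $\Omega^kR$ from its base point component. None of the axioms mentions algebras, modules or coherence.

## Content of this article

The natural question is whether these axioms describe derived algebraic geometry or something weaker. We say that *Postnikov towers converge* in an $\infty$-topos if every object is the limit of its truncations.

**Main Theorem.** *Let $R$ be a wild ring in an $\infty$-topos in which Postnikov towers converge. The following are equivalent.*

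1. *$R$ satisfies Axiom 2.*
2. *$R$ has an animated ring structure, whose operations are merely equal to the given ones, such that $A\to R^{\operatorname{Spec}A}$ is an equivalence for every finitely presented animated $R$-algebra $A$.*

*In this case the animated ring is unique up to a canonical equivalence, and the affine types are exactly the spectra of finitely presented animated $R$-algebras.*

The models of the three axioms in such toposes are thus exactly the local animated rings with duality and Zariski-local choice. Section 4 shows that the derived Zariski topos is a model. Section 5 defines lines and $\mathbb P^n$ in the new language and computes the line bundles on $\mathbb P^n$.

The argument has three steps. The first is purely algebraic (Proposition 1.2): on the category of polynomial rings over $\mathbb Z$, all Ext groups from the Kähler differentials to the structure sheaf vanish. So the affine line, as a ring, has no infinitesimal automorphisms, no deformations and no higher obstruction groups. It matters that the base is $\mathbb Z$. Over the perfect fields of characteristic $p$ used in the proof, exactly one class survives, the obstruction to lifting modulo $p^2$.

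The second step (Section 2) turns this vanishing into a coherence theorem, using only clause (a). The third (Section 3) shows that duality for hypersurfaces, together with clause (c), forces duality for all algebras.

The obstruction theory in Section 2 is a version for toposes of that of Dwyer, Kan and Smith [DKS86], see also [HNP20]. The obstruction groups are those of Baues and Wirsching [BW85], related to algebraic theories by Jibladze and Pirashvili [JP91]. The use of homogeneity in Section 3 is inspired by [CCRW24]. The algebraic computation builds on the functor cohomology of [Bre78, FLS94, FFSS99, Cha05, Tou12, DT21]. Li and Mondal [LM21] use cotangent complexes to compute endomorphisms of certain ring stacks, and a different finite condition producing infinite coherence appears in [BCFR23]. To our knowledge, the vanishing in all degrees, the coherence theorem and the axiomatisation are new.

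Our theorems are about models and are proved in a classical metatheory. We do not give a constructive model, as Coquand, Höfer and Sattler do for the underived theory [CHS26].

## 1. Affine types and animated rings

We fix an $\infty$-topos $\mathcal E$ in which Postnikov towers converge, and interpret type theory in it by [Shu19]. Thus "merely" means "locally". Statements are applied in the slices of $\mathcal E$ without further mention. The construction of an affine type has locally a fixed shape, so quantifying over affine types means quantifying over those built in the slices.

Convergence implies that homotopy sheaves detect equivalences. By exchanging two limits, it also gives
$$X=\lim X_k\quad\text{if the connectivity of compatible maps }X\to X_k\text{ tends to infinity.}\tag{1}$$

Let $\mathrm{Poly}$ be the category of the rings $P_n=\mathbb Z[t_1,\dots,t_n]$. An *animated ring* in $\mathcal E$ is a product-preserving functor $\mathrm{Poly}^{op}\to\mathcal E$. A wild ring only gives such a functor to the homotopy category.

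Let $H_k=\operatorname{LSym}_{\mathbb Z}(\mathbb Z[k])$ be the free animated ring on a generator of degree $k$, graded with the generator in weight $1$. We have $H_1=\mathbb Z\oplus\mathbb Z[1]$ and $\mathbb Z\otimes_{H_k}\mathbb Z=H_{k+1}$. For an animated ring $A$ and $f:\Omega^kA$, we put $A/\!/f=A\otimes_{H_k}\mathbb Z$.

Suppose $R$ is an animated ring. An $R$-algebra is *finitely presented* if it is obtained from $R$ by finitely many steps $A\mapsto A[t]$ and $A\mapsto A/\!/f$. (Duality passes to retracts, so allowing them would add nothing to that condition.) The object $\operatorname{Spec}A$ of algebra maps $A\to R$ satisfies
$$\operatorname{Spec}A[t]=\operatorname{Spec}A\times R,\qquad \operatorname{Spec}(A/\!/f)=Z(f).$$

**Lemma 1.1.** *For an animated ring $R$, clause (a) says that $R^X[t]\to R^{X\times R}$ is an equivalence, and clause (b) says that $R^X/\!/f\to R^{Z(f)}$ is an equivalence.*

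*Proof.* The first claim is checked on homotopy sheaves. For the second, $R^X\to R^X/\!/f$ is surjective, and the formula in (b) identifies its kernel pair with $R^X\times R^X$. So (b) says that $R^X/\!/f\to R^{Z(f)}$ is a surjective embedding. ∎

An *$\mathcal O$-module* is a functor assigning to each $P$ in $\mathrm{Poly}$ a $P$-module, with semilinear transition maps. Examples are $\mathcal O(P)=P$ and $\Omega^1(P)=\Omega^1_{P/\mathbb Z}$. Let $\mathcal O[h_n](P)$ be the free $P$-module on the set $h_n(P)=P^n$. Then $\operatorname{Hom}(\mathcal O[h_n],N)=N(P_n)$, so these modules are projective generators. The following result is proved in the appendices.

**Proposition 1.2 (Rigidity).** *The module $\Omega^1$ has a resolution $F_\bullet$ by finite sums of modules $\mathcal O[h_n]$. The complex of free abelian groups $C=\operatorname{Hom}(F_\bullet,\mathcal O)$ is contractible. In particular $\operatorname{Ext}^i(\Omega^1,M\otimes\mathcal O)=0$ for all $i\geq 0$ and all abelian groups $M$.*

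## 2. Coherence

In this section $R$ is a wild ring such that $\pi_k(R)[t_1,\dots,t_n]\to\pi_k(R^{R^n})$ is bijective for all $k$ and $n$. This follows from clause (a) by induction on $n$.

We start with a general lemma. It uses the classification of $k$-gerbes with abelian band $D$ by $H^{k+1}(-;D)$ [Lur09, §7.2.2], which also holds for $k=1$.

**Lemma 2.1.** *Let $Y\to B$ be a map with connected fibres in an $\infty$-topos $\mathcal X$ in which Postnikov towers converge, with $B$ simply connected. For each $k\geq1$, put $D_0=\pi_{k+1}B$, and suppose that $\pi_k$ of the fibres is pulled back from an abelian group object $D_1$ of $\mathcal X$. Suppose that the boundary map $\delta:D_0\to D_1$ is bijective on $H^*(\mathcal X;-)$. Then the space of global sections $\Gamma(Y)$ is contractible.*

*Proof.* Put $B_k=\tau_{\le k+1}B$. Truncate the fibres of $Y\to B$ to level $k$. Since $k$-truncated objects are classified by a $(k+1)$-truncated object, the result descends uniquely to a map $Y_k\to B_k$. We have $Y_0=1$, and $Y=\lim Y_k$ by (1). It is enough to show that $\Gamma(Y_k)\to\Gamma(Y_{k-1})$ has contractible fibres.

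Fix a section of $Y_{k-1}$. Let $Z$ be the fibre of $Y_k$ over it, and $Z_1$ the fibre of $B_k$ over its image in $B_{k-1}$. Then $Z_1$ is a $(k+1)$-gerbe with band $D_0$, and $Z\to Z_1$ is a relative $k$-gerbe with band $D_1$. Hence $Z$ is the fibre of a map
$$Z_1\to K(D_1,k+1)$$
inducing $\pm\delta$ on bands.

It follows that $\delta$ kills the class of $Z_1$ in $H^{k+2}(\mathcal X;D_0)$. So this class is zero and $Z_1\simeq K(D_0,k+1)$. The displayed map is then $K(\pm\delta,k+1)$ followed by a translation. By assumption it is an equivalence on global sections, so $\Gamma(Z)$ is contractible. ∎

Put $\mathcal C=\mathrm{Poly}^{op}$. A morphism $f:n\to m$ of $\mathcal C$ is a tuple of $m$ elements of $P_n$. It determines a connected component $T(f)$ of the object $R^n\to R^m$.

**Lemma 2.2.** *Let $k\ge1$ and $M=\pi_kR$. Then $\pi_kT(f)$ is canonically*
$$D(f)=\operatorname{Der}(P_m,\,M\otimes P_n).$$
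*Composition $T(g)\times T(f)\to T(gf)$ induces $(b,a)\mapsto f^*b+g_*a$, where $f^*$ and $g_*$ are given by the functoriality of derivations.*

*Proof.* Addition makes $R^n\to R^m$ an H-group. So the homotopy groups of all components are abelian and, by translation, independent of the base point. By hypothesis they are $(M\otimes P_n)^m=D(f)$.

Precomposition acts by substitution in polynomials. On $\pi_k$, addition induces $(u,v)\mapsto u+v$. By distributivity, multiplication at the base point $(x,y)$ induces $(u,v)\mapsto yu+xv$. So postcomposition with $g$ acts by the Jacobian matrix of $g$, as claimed. ∎

**Theorem 2.3.** *Consider pairs of an animated ring $R'$ and an element $e:\|R'\simeq R\|_0$ which merely preserves $0,1,+,\cdot$. The space of such pairs is contractible.*

*Proof.* For a simplex $\sigma=(n_0\xrightarrow{f_1}\cdots\xrightarrow{f_q}n_q)$ of $\mathcal C$, let $B(\sigma)\in\mathcal E$ classify objects $X_0,\dots,X_q$ with elements $e_j:\|X_j\simeq R^{n_j}\|_0$. Let $Y(\sigma)$ classify the same data together with maps $X_{i-1}\to X_i$ which the $e_j$ carry into $T(f_i)$. This defines a map $Y\to B$ in the $\infty$-topos
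$$\mathcal X=\operatorname{Fun}((\Delta/\mathcal C)^{op},\mathcal E),$$
where truncations and limits are computed pointwise.

The category $\mathcal C$ is the colimit of its simplices. So $\Gamma(Y)$ is the space of functors $X:\mathcal C\to\mathcal E$ with compatible elements $e_n:\|X(n)\simeq R^n\|_0$. For such a functor, $X(n)\to X(1)^n$ is merely the identity of $R^n$. Hence $X$ preserves products and $e_n=e_1^n$. Thus $\Gamma(Y)$ is the space in the statement, and we check the hypotheses of Lemma 2.1.

The object $B(\sigma)$ is connected with loop object $\prod_jT(\mathrm{id}_{n_j})$, so it is simply connected. The fibre of $Y(\sigma)\to B(\sigma)$ is $\prod_iT(f_i)$. Lemma 2.2 gives
$$D_0(\sigma)=\bigoplus_{j=0}^qD(\mathrm{id}_{n_j}),\qquad D_1(\sigma)=\bigoplus_{i=1}^qD(f_i),\qquad \delta(a)_i=\pm(f_i^*a_i-f_{i*}a_{i-1}).$$
These identifications do not depend on representatives of the $e_j$, because two representatives are locally homotopic and the fundamental groups of the $T(f)$ act trivially.

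Recall the Baues–Wirsching complex of a category over $\mathcal C$ [BW85]. Its $s$-cochains assign to each string of $s$ arrows an element of $D(\text{composite})$. For the category $\sigma:[q]\to\mathcal C$, the $0$-cochains are $D_0(\sigma)$, the $1$-cocycles are $D_1(\sigma)$, and $\delta$ is the coboundary up to sign. This is natural in $\sigma$ by Lemma 2.2. Since $[q]$ is a free category, its cohomology vanishes in degrees $\ge2$. So the fibre of $\delta$ at $\sigma$ is the whole complex of $[q]$.

Write $\Gamma(\mathcal E;-)$ for the cohomology spectrum. The fibre of $\delta$ on the cohomology of $\mathcal X$ is therefore
$$\lim_\sigma\ \operatorname{Tot}_s\prod_{[s]\to[q]}\Gamma(\mathcal E;D(\text{composite}))\;=\;\operatorname{Tot}_s\prod_{[s]\to\mathcal C}\Gamma(\mathcal E;D(\text{composite})).$$
The equality holds because, for fixed $s$, the functor of $\sigma$ is right Kan extended from the set of $s$-simplices of $\mathcal C$.

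Put $\Lambda(P)=\Gamma(\mathcal E;M\otimes P)$, an object of the derived category of $\mathcal O$-modules. Each $\Omega^1(P_m)$ is finite free, so $\Gamma(\mathcal E;D(f))=\operatorname{Hom}_{P_m}(\Omega^1(P_m),\Lambda(P_n))$. The right-hand side above is then $\operatorname{RHom}(\Omega^1,\Lambda)$, computed with the bar resolution of $\Omega^1$.

Computing it with $F_\bullet$ instead gives $\operatorname{Tot}\Gamma(\mathcal E;M\otimes C^\bullet)$. This is zero, since $C$ is contractible by Proposition 1.2. ∎

So far $R'$ is only locally equivalent to $R$. It is in fact equivalent to $R$.

**Corollary 2.4.** *The object $R$ has an animated ring structure whose operations are merely equal to the given ones. Any two such structures are related by a canonical equivalence of animated rings.*

*Proof.* Let $(R',e)$ be given by Theorem 2.3, and let $J$ be the component $e$ of $R'\simeq R$. We need a global section of $J$. The hypothesis of this section is local, so it holds for $R'$. For $u:J$, the function
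$$u^{-1}(u(x)\cdot u(y))-xy$$
is thus an element of $R'[x,y]$, and it is merely zero. Let $c(u):R'[x]$ be its image under the linear map sending $x^iy^i$ to $x^i$ and the other monomials to $0$. This defines a map $c$ from $J$ to the zero component of $R'[x]$.

On $\pi_k$, for $k\geq1$, both sides are $M[x]$. By Lemma 2.2, $c$ sends $a$ to the diagonal part of $y\,a(x)+x\,a(y)-a(xy)$. This multiplies the coefficient of $x$ by $1$ and every other coefficient by $-1$. So $c$ is an equivalence, and $c^{-1}(0)$ is a global section of $J$. Uniqueness is Theorem 2.3. ∎

## 3. Duality for finitely presented algebras

We now assume Axiom 2 and give $R$ its animated ring structure. The axiom is a proposition, so it also holds for the new operations. Put $G_k=\Omega^kR=\operatorname{Spec}(R\otimes H_k)$. Write $\mathbf R^Y$ for the spectrum of maps from $Y$ to $R$, whose connective cover is $R^Y$.

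**Lemma 3.1.** *If $Y$ is affine then $\mathbf R^Y=R^Y$. For $k\geq 1$ and $x:G_k$, the map $\mathbf R\to\mathbf R^{\|x=\mathrm{pt}\|}$ is an equivalence.*

*Proof.* Clause (b) with $f=0$, applied $n$ times, gives $R^{Y\times G_1^n}=R^Y\otimes H_1^{\otimes n}$. The case $Y=1$ shows that the left side is also $\tau_{\geq0}(\mathbf R^Y\otimes H_1^{\otimes n})$. Passing to the summand $\mathbb Z[n]$ of $H_1^{\otimes n}$, we get $R^Y[n]=\tau_{\ge0}(\mathbf R^Y[n])$ for all $n$. This is the first claim.

Each space $\Omega^\infty R[n]$ of the spectrum $\mathbf R$ is a retract of $R^{G_1^n}$. So the second claim follows from (c). ∎

If the multiplicative monoid $R$ acts on an affine type $Y$, we get a coaction $R^Y\to R^{Y\times R}=R^Y[t]$. This is a grading $R^Y=\bigoplus_{d\geq0}(R^Y)_d$, natural in equivariant maps. We call $d$ the weight. We let $R$ act on $G_k$ through the grading of $H_k$. The element $0$ then acts as the constant map to $\mathrm{pt}$.

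**Proposition 3.2.** *For $X$ affine and $k\geq1$, the map $R^X\otimes H_k\to R^{X\times G_k}$ is an equivalence.*

*Proof.* Let $N_d(X,k)$ be the cofibre of this map in weight $d$. We prove by induction on $d$ that it vanishes for all $X$ and $k$. In weight $0$ both sides are $R^X$. Let $d\geq1$.

The Čech nerve of $\mathrm{pt}:1\to G_k$ has terms $G_{k+1}^n$, and its colimit is $\sum_x\|x=\mathrm{pt}\|$. By Lemma 3.1,
$$R^{X\times G_k}=\operatorname{Tot}R^{X\times G_{k+1}^\bullet}$$
as spectra. The same holds in weight $d$, since a retract of a limit diagram is a limit diagram.

On the algebraic side, the Čech conerve of $H_k\to\mathbb Z$ has terms $H_{k+1}^{\otimes n}$. The fibre of $H_k\to\operatorname{Tot}^n$ is the $(n+1)$-st tensor power over $H_k$ of the augmentation ideal, which has weights $>n$. So $(H_k)_d=\operatorname{Tot}(H_{k+1}^{\otimes\bullet})_d$, and this is a finite limit.

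Hence $N_d(X,k)$ is the totalisation of the weight $d$ cofibres of the maps
$$R^X\otimes H_{k+1}^{\otimes n}\to R^{X\times G_{k+1}^n}.$$
Both sides have $n$ gradings, one for each factor. Weight $0$ in a factor is restriction to $\mathrm{pt}$. So the $n$-th normalised term is the sum of the parts of multiweight $(d_1,\dots,d_n)$ with all $d_i\geq1$ and $\sum d_i=d$.

For $n=0$ there is no such part. For $n\geq2$ all $d_i$ are less than $d$. We then apply the induction hypothesis to one factor at a time, with the affine types $X\times G_{k+1}^j$ in place of $X$. This shows that the cofibre vanishes in these multiweights. Only $n=1$ remains, so
$$N_d(X,k)=N_d(X,k+1)[-1].$$
Since $N_d(X,1)=0$ by (b), all $N_d(X,k)$ vanish. ∎

A general equation is reduced to this case by deformation to the normal cone.

**Proposition 3.3.** *Let $X=\operatorname{Spec}A$ be affine with $A=R^X$. Let $k\geq1$ and $f:\Omega^kA$. Then $A/\!/f\to R^{Z(f)}$ is an equivalence.*

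*Proof.* Let $B=A[t]/\!/(tf)$, graded with $A$ in weight $0$ and $t$ in weight $1$. Its spectrum $Y=Z(tf)$ is affine and carries an action of $R$. The cofibre $N$ of $B\to R^Y$ is a graded $A[t]$-module in weights $\geq0$.

We have $B/\!/t=A\otimes H_{k+1}$. By (b), $R^Y/\!/t=R^{X\times G_{k+1}}$. So $t$ acts invertibly on $N$ by Proposition 3.2. Since $t$ raises the weight, $N=0$. Using (b) once more,
$$A/\!/f=B/\!/(t-1)=R^Y/\!/(t-1)=R^{Z(f)}.\qquad\blacksquare$$

*Proof of the Main Theorem.* Assume 1. Corollary 2.4 gives the animated ring structure and its uniqueness. By Lemma 1.1 and Proposition 3.3, the property "$\operatorname{Spec}A$ is affine and $A=R^{\operatorname{Spec}A}$" passes from $A$ to $A[t]$ and to every $A/\!/f$. So it holds for all finitely presented $A$.

Now assume 2. If $X=\operatorname{Spec}A$ with $A$ finitely presented, a map $X\to\Omega^kR$ is an element of $\Omega^kA$. By induction, every affine type is the spectrum of a finitely presented algebra. Clauses (a) and (b) then follow from Lemma 1.1.

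For (c), let $B=R/\!/x$. The proposition $\|x=\mathrm{pt}\|$ is the colimit of the Čech nerve of $\operatorname{Spec}B\to1$. So duality gives
$$R^{\|x=\mathrm{pt}\|}=\operatorname{Tot}B^{\otimes_R(\bullet+1)}.\tag{2}$$
The fibre $I$ of $R\to B$ is $1$-connective since $k\ge1$. The fibre of $R\to\operatorname{Tot}^n$ is $I^{\otimes_R(n+1)}$, which is $(n+1)$-connective. We conclude by (1). ∎

## 4. The derived Zariski topos

Let $S_0$ be an animated ring. Its *derived Zariski topos* consists of the Zariski sheaves on the opposite of the category of compact animated $S_0$-algebras. It contains the animated ring $R(S)=S$.

**Theorem 4.1.** *The three axioms hold in the derived Zariski topos of every $S_0$. Postnikov towers converge in this topos if $\pi_0S_0$ is Noetherian of finite Krull dimension.*

*Proof.* The axioms can be checked over representable objects. Over $S$, a finitely presented $S$-algebra $A$ gives the $R$-algebra $S'\mapsto A\otimes_SS'$, whose spectrum is represented by $A$. By the Yoneda lemma, $R^{\operatorname{Spec}A}(S')=A\otimes_SS'$. By induction, all affine types over $S$ are represented by such algebras, and (a) and (b) hold.

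Clause (c) follows by evaluating (2) at each $S'$, where the totalisation converges by the same connectivity estimate. Locality holds by the definition of the topology. A surjection onto a representable object has sections over a finite cover by basic opens, which gives Axiom 3.

For the last claim, restriction to the small Zariski sites of the $S$ preserves limits and truncations, and these restrictions jointly detect equivalences. Each $\operatorname{Spec}\pi_0S$ is a Noetherian space of finite dimension. Postnikov towers converge on such spaces [Lur09, §7.2.1, §7.2.4]. ∎

## 5. Lines and the Picard group of $\mathbb P^n$

Let $R$ be a model of the three axioms in $\mathcal E$. In [CCRW24], the delooping of $R^\times$ is a type of $R$-modules. In the derived theory it can be defined without any algebraic structure.

**Proposition 5.1.** *Multiplication gives an equivalence from $R$ to the type $\Omega R\to_*\Omega R$ of pointed maps. Hence the type*
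$$BR^\times=\sum_{l:\mathcal U_*}\|l=\Omega R\|$$
*of pointed types merely equivalent to $\Omega R$ is a delooping of $R^\times$.*

*Proof.* We have $(\Omega R)^{\Omega R}=\Omega(R\oplus R[1])=\Omega R\times R$. The pointed maps form the second factor, and the identity is its generator. Passing to invertible elements gives $\operatorname{Aut}_*(\Omega R)=R^\times$, and univalence gives the second claim. ∎

The line associated with $l$ is $\Omega R\to_*l$. Following [CCRW24], we can now put
$$\mathbb P^n=\sum_{l:BR^\times}\ \sum_{s_0,\dots,s_n:\,\Omega R\to_*l}\ \exists i.\ s_i\text{ is an equivalence}.$$
This is the homotopy quotient by $R^\times$ of the vectors in $R^{n+1}$ with an invertible coordinate. The first projection is $\mathcal O(1)$, and $\mathcal O(d)$ is its $d$-th tensor power.

**Theorem 5.2.** *For $n\geq1$, the map $\mathbb Z\times BR^\times\to(\mathbb P^n\to BR^\times)$ sending $(d,l)$ to $l\otimes\mathcal O(d)$ is an equivalence.*

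*Proof.* By duality, the Čech complex of the standard charts for $\mathcal O(d)$ is the usual one over $\mathbb Z$, tensored with $R$. So for $d\geq0$ the sections of $\mathcal O(d)$ are the homogeneous polynomials of degree $d$. The case $d=0$ shows that our map is an equivalence on loop spaces. Comparing ranks shows that $\mathcal O(d)$ is nontrivial for $d\neq0$. Hence the map is an embedding.

For surjectivity, let $L$ be a line bundle on $\mathbb P^n$ over an object $U$, and put $B=\Gamma(U,R)$. We may replace $U$ by a cover whenever needed. By Axiom 3, $L$ is trivial on the members of a finite cover by basic opens of the charts. We may assume that this cover comes from a cover of the derived scheme $\mathbb P^n_B$.

Line bundles trivialised on this cover form a finite limit of groups of units of the function algebras of the intersections. By duality, each such algebra is the sheafification of $U'\mapsto\Gamma(U',R)\otimes_BB'$, where $B'$ is the corresponding algebra on $\mathbb P^n_B$. Sheafification is left exact. So we may assume that $L$ comes from a line bundle $\mathcal L$ on $\mathbb P^n_B$.

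For an ordinary ring $A$, every line bundle on $\mathbb P^n_A$ is Zariski-locally on $\operatorname{Spec}A$ some $\mathcal O(d)$ (see [CCRW24]). By Axiom 1, a Zariski cover of $\operatorname{Spec}\pi_0B$ gives a cover of $U$. So we may assume that $\mathcal L(-d)$ is trivial on $\mathbb P^n_{\pi_0B}$. The $B$-module $R\Gamma(\mathcal L(-d))$ is bounded below, and its base change to $\pi_0B$ is $\pi_0B$. It is therefore free of rank one, and a generator trivialises $\mathcal L(-d)$. ∎

## Appendix 1: a finite resolution of $\Omega^1$

**Lemma A.1.** *Over $\mathbb Z$, the module $\Omega^1$ has a resolution by finite sums of modules $\mathcal O[h_n]$.*

*Proof.* Say that a connective complex has *type $m$* if it is represented by a nonnegative complex of sums of $\mathcal O[h_n]$ which are finite in degrees $\leq m$. Type $\infty$ means type $m$ for all $m$, and for a module this gives a resolution as in the statement. Since $\mathcal O[h_n]\otimes\mathcal O[h_{n'}]=\mathcal O[h_{n+n'}]$, type $\infty$ is preserved by derived tensor products. It is also preserved by retracts and geometric realisations.

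Every abelian group $V$ has a functorial resolution by finite sums of groups $\mathbb Z[V^n]$ (Breen–Deligne, see [Sch19, Theorem 4.5]). So $\mathcal O\otimes_{\mathbb Z}\mathcal O$ has type $\infty$. Hence so does the Hochschild complex $HH(P)=HH(P/\mathbb Z)$, and so does its summand $\tau_{\geq1}HH$. By the Hochschild–Kostant–Rosenberg theorem, $\pi_iHH=\Lambda^i\Omega^1$.

We claim that if $\Omega^1$ has type $m$, then so does $\Lambda^i\Omega^1$. Take a simplicial resolution of $\Omega^1$ by free modules which are finitely generated in degrees $\le m$. As $\Omega^1$ is pointwise projective, applying $\Lambda^i$ gives a resolution of $\Lambda^i\Omega^1$. It therefore suffices to see that $\Lambda^i\mathcal O[X]$ has type $\infty$ when $X$ is a finite coproduct of functors $h_n$.

Finitely generated functors from finite sets to abelian groups are Noetherian. Indeed, their restrictions to injections are finitely generated, and these are Noetherian by [CEFN14, Theorem A]. So $X\mapsto\Lambda^i\mathbb Z[X]$ has a resolution by finite sums of functors $\mathbb Z[X^r]$. It extends to all sets by filtered colimits, and stays exact after tensoring with $\mathcal O$. Each $X^r$ is again a finite coproduct of functors $h_n$, which proves the claim.

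If $\Omega^1$ has type $m$, the claim shows that $\tau_{\geq2}HH$ has type $m+2$. The cofibre $\Omega^1[1]$ of $\tau_{\geq2}HH\to\tau_{\geq1}HH$ then has type $m+3$, so $\Omega^1$ has type $m+2$. The induction starts at $m=0$, since $dt$ generates $\Omega^1$. ∎

Fix such a resolution $F_\bullet$, and let $C=\operatorname{Hom}(F_\bullet,\mathcal O)$. For a field $\Bbbk$, we define $\mathcal O$-modules on the category $\mathrm{Poly}_\Bbbk$ of polynomial $\Bbbk$-algebras in the same way. Let $\mathbb L(P)=L_{P/\mathbb Z}$ be the absolute cotangent complex.

**Lemma A.2.** *The cohomology of $C\otimes\Bbbk$ is $\operatorname{Ext}^*(\mathbb L,\mathcal O)$, computed over $\mathrm{Poly}_\Bbbk$.*

*Proof.* The complex $F_\bullet$ can be evaluated on any ring. Let $Q_\bullet\to P$ be the standard simplicial resolution of $P$ by polynomial $\mathbb Z$-algebras, and consider the double complex $P\otimes_{Q_\bullet}F_\bullet(Q_\bullet)$.

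In one direction it resolves $P\otimes_{Q_\bullet}\Omega^1_{Q_\bullet}=\mathbb L(P)$. In the other it resolves $F_\bullet(P)$, because $P[Q_\bullet^n]\to P[P^n]$ is a weak equivalence. So over $\mathrm{Poly}_\Bbbk$, the complex of projectives $F_\bullet$ represents $\mathbb L$. Finally $\operatorname{Hom}(F_\bullet,\mathcal O)=C\otimes\Bbbk$, since the sums in $F_\bullet$ are finite. ∎

## Appendix 2: proof of Proposition 1.2

An acyclic complex of free abelian groups is contractible. So it is enough to show that $C\otimes\Bbbk$ is acyclic for one field $\Bbbk$ of each characteristic. We take $\Bbbk=\mathbb Q$ or the perfect closure of $\mathbb F_p(\tau)$. In both cases $\Bbbk^\times$ contains an element $\tau$ of infinite order.

We work over $\mathrm{Poly}_\Bbbk$. Now $\Omega^1$ denotes differentials relative to $\Bbbk$, and we put $h(N)=\operatorname{Ext}^*(N,\mathcal O)$. Let $A=\mathcal O\otimes_\Bbbk\mathcal O$, an $\mathcal O$-algebra through the left factor. Let $J$ be the kernel of the multiplication $A\to\mathcal O$.

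### Functor cohomology

Let $\mathcal F$ be the category of all functors from finite-dimensional $\Bbbk$-vector spaces to $\Bbbk$-vector spaces. It contains the identity $I$, the symmetric powers $S^d$ and their sum $S$. Strict polynomial functors [FS97] are assumed to have finite-dimensional values. They can be applied to pointwise projective $\mathcal O$-modules, and $G(A)$ is the module $P\mapsto P\otimes_\Bbbk G(P)$.

Extend each $G\in\mathcal F$ to all vector spaces by filtered colimits. Then $G\mapsto\mathcal O\otimes_\Bbbk G(\mathcal O)$ is exact, and it is left adjoint to the exact functor $N\mapsto N\circ S$. Hence
$$h(G(A))=\operatorname{Ext}_{\mathcal F}^*(G,S).$$
Suppose $G$ is homogeneous of degree $d$. Multiplication by $\tau$ acts on $G$ by $\tau^d$ and on $S^e$ by $\tau^e$, and the two induced actions on Ext agree. So only $S^d$ contributes.

We use the following known computation. In characteristic $p$, let $E$ be the graded vector space of dimension one in each even degree $\geq0$. For $G$ homogeneous of degree $d$, with dual $G^\sharp(V)=G(V^\vee)^\vee$, there is an isomorphism of graded vector spaces
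$$\operatorname{Ext}^*_{\mathcal F}(G,S^d)\cong G^\sharp(E).\tag{3}$$
Indeed, over an infinite perfect field, the left side is the colimit over $r$ of the strict polynomial Ext groups of the Frobenius twists $G^{(r)}$ and $S^{d(r)}$. This is [DT21, Example 10], which extends [FFSS99, Theorem 3.10], and the colimit stabilises in each degree [FFSS99, Corollary 4.10]. The twisted groups are $G^\sharp(E_r)$, where $E_r$ is the part of $E$ in degrees $<2p^r$ [Cha05, Theorem 4.3], [Tou12, §4.1].

In particular, the groups (3) are even and finite-dimensional in each degree. For $G=I^{(1)}$ they lie in degrees divisible by $2p$.

The cup product
$$h(G(A))\otimes h(G'(A))\to h(G(A)\otimes_{\mathcal O}G'(A))\tag{4}$$
is bijective whenever the two factors are finite-dimensional in each degree. To see this, take resolutions $Q,Q'$ of $G,G'$ by sums of the projectives $\Bbbk[\operatorname{Hom}(\Bbbk^n,-)]$. Then $Q\otimes Q'$ is such a resolution of $G\otimes G'$. Each $\operatorname{Hom}(Q,S^a)$ is the dual of a complex of vector spaces, and likewise for $Q'$. Since $S(V\oplus V')=S(V)\otimes S(V')$, the complex $\operatorname{Hom}(Q\otimes Q',S^e)$ is dual to the sum over $a+b=e$ of their tensor products. Now apply the Künneth formula.

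For $\Bbbk=\mathbb Q$, the algebra $\operatorname{Ext}^*_{\mathcal F}(I,I)$ is the Mac Lane cohomology of $\mathbb Q$, which is $\mathbb Q$ in degree $0$ [JP91, PW92]. Every $G$ is a summand of a sum of tensor powers. So by (4), the groups $h(G(A))$ are finite-dimensional and concentrated in degree $0$.

Call an $\mathcal O$-module *admissible* if it is a summand of a finite sum of modules $G(A)$. For example, $J$ and all $G(J)$ are admissible. For such $N$, let $\lambda N$ be the graded dual of $h(N)$. By (4), $\lambda$ is a symmetric monoidal functor to evenly graded vector spaces.

**Lemma A.3.** *The functor $G\mapsto\lambda G(A)$ is exact on strict polynomial functors. For admissible $N$, the natural map $S^e(\lambda N)\to\lambda(S^eN)$ is bijective.*

*Proof.* The long exact sequences split into short ones, since the odd groups vanish. For the second claim, we may assume $N=G(A)$, by naturality. The functor $S^e\circ G$ is the cokernel of the maps $1-s$ on $G^{\otimes e}$, for $s\in\Sigma_e$. We conclude by exactness and (4). ∎

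Thus $W=\lambda A$ is a commutative graded algebra with augmentation ideal $\overline W=\lambda J$. For $\Bbbk=\mathbb Q$ we have $\overline W=0$.

### The algebra $W$

The next lemma is a form of Bökstedt periodicity [Bök85]. We prove it in the form we need, using the de Rham and Koszul complexes as in [FLS94].

**Lemma A.4.** *In characteristic $p$, we have $W=\Bbbk[\sigma]$ with $\sigma$ of degree $2$.*

*Proof.* By (3), $W$ has dimension one in each even degree. It suffices to show that the $p$-th power map of $W$ is injective, since a nonzero element of degree $2$ is then not nilpotent.

Let $\iota:I^{(1)}\to S^p$ be the inclusion of $p$-th powers. It is the kernel of the norm $S^p\to I^{\otimes p}$. By Lemma A.3, $\lambda(I^{(1)}A)$ is therefore the span of the $p$-th powers in $S^pW$. So we must show that the composite $I^{(1)}A\to S^pA\to A$ is surjective on $h$.

This composite is induced by the relative Frobenius $\varphi:\mathcal O^{(1)}\to\mathcal O$. On $h$ it gives
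$$\varphi^*:\operatorname{Ext}^*(\mathcal O,\mathcal O)\to\operatorname{Ext}^*(\mathcal O^{(1)},\mathcal O),$$
with Ext now taken among functors from $\mathrm{Poly}_\Bbbk$ to vector spaces. The twist $P\mapsto P^{(1)}$ is an autoequivalence of $\mathrm{Poly}_\Bbbk$, and $\varphi$ comes from a natural transformation from it to the identity. By naturality, $\varphi^*$ has the same image as
$$\varphi_*:\operatorname{Ext}^*(\mathcal O^{(1)},\mathcal O^{(1)})\to\operatorname{Ext}^*(\mathcal O^{(1)},\mathcal O).$$
Put $e^i(G)=\operatorname{Ext}^i_{\mathcal F}(I^{(1)},G)$. By adjunction, it remains to show that $\iota_*:e^i(I^{(1)})\to e^i(S^p)$ is surjective.

By (3), $e^i(S^p)=0$ unless $2p$ divides $i$. Since twisting is an autoequivalence of $\mathcal F$, we also have $e^i(I^{(1)})=\operatorname{Ext}^i_{\mathcal F}(I,I)=0$ for $i$ odd. By Pirashvili's vanishing lemma, $e^*(G\otimes G')=0$ whenever $G(0)=G'(0)=0$, because $I^{(1)}$ is additive (see [FLS94]). The exact Koszul complex
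$$0\to\Lambda^p\to\Lambda^{p-1}\otimes S^1\to\cdots\to S^p\to0$$
therefore gives $e^{i+p-1}(\Lambda^p)=e^i(S^p)$.

Let $\mathbb H^*$ be the hyper-Ext from $I^{(1)}$ to the de Rham complex
$$S^p\to S^{p-1}\otimes\Lambda^1\to\cdots\to\Lambda^p,$$
and let $i$ be divisible by $2p$. Only the two end terms contribute. The only possible differential out of $e^i(S^p)$ has target $e^{i-p+1}(\Lambda^p)=e^{i-2p+2}(S^p)=0$. So $\mathbb H^i\to e^i(S^p)$ is surjective.

By Cartier's theorem, the cohomology of this de Rham complex is $I^{(1)}$ in degree $0$, included by $\iota$, and $I^{(1)}$ in degree $1$. Since $e^{i-1}(I^{(1)})=0$, the map $e^i(I^{(1)})\to\mathbb H^i$ is also surjective. The composite of these two surjections is $\iota_*$. ∎

**Proposition A.5.** *In characteristic $0$, we have $h(\Omega^1)=0$. In characteristic $p$, $h(\Omega^1)$ is one-dimensional and concentrated in degree $2$.*

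*Proof.* Let $\overline S=\bigoplus_{e\geq1}S^e$ be the monad of commutative algebras without unit. The bar resolution of $J$ has terms $\overline S^{\,n+1}(J)$, where the exponent denotes iteration. Its indecomposables form a simplicial module with terms $B_n=\overline S^{\,n}(J)$.

At each $P$, this computes the cotangent complex of the polynomial $P$-algebra $P\otimes_\Bbbk P$ at its augmentation. So $B_\bullet$ resolves $J/J^2=\Omega^1$, and we have a first quadrant spectral sequence
$$E_1^{n,i}=h^i(B_n)\ \Longrightarrow\ h^{n+i}(\Omega^1).$$

Write $\overline S^{\,n}=\bigoplus_{d\geq1} G_{n,d}$ with $G_{n,d}$ homogeneous of degree $d$. Each $G_{n,d}(J)$ is admissible. By Lemma A.3 and induction on $n$, we have $\lambda G_{n,d}(J)=G_{n,d}(\overline W)$. This lies in degrees $\geq2d$, so only finitely many $d$ contribute in each degree. Hence $h(B_n)$ is the graded dual of $\overline S^{\,n}(\overline W)$.

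These identifications come from the symmetric monoidal structure of $\lambda$. They therefore commute with the face maps, which are built from the projection $\overline S\to S^1$, the monad structure of $\overline S$ and the multiplication of $J$. So $E_1$ is dual to the indecomposables of the bar resolution of $\overline W$, and $E_2$ is dual to the André–Quillen homology of $W$ with coefficients in $\Bbbk$.

In characteristic $0$ this is zero. In characteristic $p$, Lemma A.4 shows that it is spanned by $\sigma$, in bidegree $(n,i)=(0,2)$. ∎

### The remaining class

For $\Bbbk=\mathbb Q$ we have $\mathbb L=\Omega^1$, so $C\otimes\mathbb Q$ is acyclic by Lemma A.2 and Proposition A.5.

In characteristic $p$, the field $\Bbbk$ is perfect, so $L_{\Bbbk/\mathbb Z}=\Bbbk[1]$. This gives a triangle $\mathcal O[1]\to\mathbb L\to\Omega^1$. Since $h(\mathcal O)=\Bbbk$ in degree $0$, Proposition A.5 gives an exact sequence
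$$0\to h^1(\mathbb L)\to\Bbbk\to h^2(\Omega^1)=\Bbbk\to h^2(\mathbb L)\to0,$$
and $h^i(\mathbb L)=0$ for all other $i$. The following lemma therefore shows that $h(\mathbb L)=0$, which finishes the proof of Proposition 1.2.

**Lemma A.6.** *The map $h^1(\mathbb L)\to\Bbbk$ is zero.*

*Proof.* A class in $h^1(\mathbb L)$ gives square-zero extensions of rings
$$0\to P\to\widetilde P\to P\to0,$$
functorial in $P\in\mathrm{Poly}_\Bbbk$. Its image in $\Bbbk=\operatorname{Ext}^1(L_{\Bbbk/\mathbb Z},\Bbbk)$ classifies the extension $\widetilde\Bbbk$. As $\Bbbk$ is perfect, this image vanishes exactly when the element $c=p\cdot1$ of the kernel $\Bbbk$ vanishes.

The functor $P\mapsto P$ is representable, so there is a natural set-theoretic section $s:P\to\widetilde P$. Subtracting a constant, we may assume $s(0)=0$. Then
$$g(x,y)=s(x)+s(y)-s(x+y)$$
is a polynomial in $\Bbbk[x,y]$ divisible by $xy$. Since $s(px)=s(0)=0$, we get
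$$cx=p\,s(x)=\sum_{i=1}^{p-1}g(ix,x).$$
The right side is divisible by $x^2$, so $c=0$. ∎
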